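\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amssymb, amsthm, amsmath}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sub}{\subseteq}
\newcommand{\e}{\epsilon}
\DeclareMathOperator*{\Exp}{\mathbb{E}}
\DeclareMathOperator{\SD}{SD}
\DeclareMathOperator{\Dec}{Dec}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Real}{Re}

\title{A lower bound for quadratic randomizing polynomials}
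\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Randomizing polynomials encode a function by a low-degree polynomial map, in the input and in random field elements, whose output reveals the value of the function and nothing more. Ishai and Kushilevitz showed that every arithmetic formula has an encoding of degree $3$ whose size does not depend on the field, and that degree $2$ is insufficient when privacy is perfect. They asked whether degree $2$ suffices when privacy is only statistical.

We show that their degree-$3$ theorem has no analogue in degree $2$, even with very weak statistical privacy:
\begin{itemize}
\item Every quadratic encoding of $x_1x_2x_3$ over $\F_q$ needs $\frac12\log_2 q-O(1)$ outputs, even if both its errors are allowed to be $0.99$. If decoding must be errorless and $q\ge4$, there is no quadratic encoding of any size.
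\item For odd $q$, a similar logarithmic bound holds for \emph{every} roughly balanced function $\F_q^k\to\{0,1\}$, when the decoding error is bounded below $\frac12$.
\item A Boolean function on $\{0,1\}^k$ has a quadratic encoding over $\Z$, with errors modulo $p$ tending to $0$, if and only if it has a perfectly private one.
\end{itemize}
The results do not cover encodings of unrestricted size over a fixed field in which both errors are nonzero.
\end{abstract}

\section{Introduction}

Randomizing polynomials, introduced by Ishai and Kushilevitz~\cite{IK00}, reduce the secure computation of a complicated function to that of a polynomial map of low degree. Instead of $f(x)$ one computes $\Phi(x,r)$, where $r$ is random, and the output must determine $f(x)$ while hiding everything else about $x$. Such encodings underlie round-efficient protocols for secure computation~\cite{IK00,IK02,ABT18} and cryptography in constant parallel time~\cite{AIK06}; see~\cite{App17} for a survey. In this paper we prove lower bounds for encodings of degree $2$ that are allowed to leak. To our knowledge, the earlier lower bounds all assume perfect privacy.

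The basic positive result is that degree $3$ is enough~\cite{IK00,IK02}. An arithmetic formula of size $\ell$, over any field, has a degree-$3$ encoding with no error at all that uses $O(\ell^2)$ outputs and random field elements. The construction treats the field as a black box, in the spirit of arithmetic cryptography~\cite{AAB17}: for a formula over $\Z$, one tuple of integer polynomials works over every finite field.

The basic negative result is that degree $2$ is not enough if privacy is perfect. In odd characteristic, a Boolean function has a perfectly private quadratic encoding only if it is itself quadratic, or if it or its complement tests a system of linear equations~\cite{IK00}. Ishai and Kushilevitz asked what happens if privacy is relaxed to statistical privacy, and the question has been raised repeatedly since (e.g.,~\cite{AIK06,App17,HIKR23}).

The difficulty is that perfect privacy is an exact condition on Fourier coefficients, whereas statistical privacy says very little about them. The Fourier coefficients of a quadratic map are typically far smaller than the privacy error, and its $\ell_2$ norm can be dominated by rare outputs. This gap matters. In the closely related model of additive encodings, Halevi, Ishai, Kushilevitz and Rabin~\cite{HIKR23} ruled out perfect security for simple functions, and yet Bitansky, Erabelli, Garg and Ishai~\cite{BEGI25} later obtained statistical security for all functions.

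\subsection{Quadratic encodings of a product}

We write $\SD$ for statistical (total variation) distance.

\begin{definition*}[encoding]
Let $\F$ be a finite field, $S\sub\F^k$, and $f\colon S\to T$ a function to any set. A \emph{quadratic encoding} is a polynomial map $\Phi\colon\F^k\times\F^n\to\F^m$, with $m,n\ge1$, of total degree at most $2$. Let $D_x$ be the distribution of $\Phi(x,r)$ for uniform $r\in\F^n$. As an encoding of $f$, the map $\Phi$ is:
\begin{itemize}
\item \emph{$\e$-private} if $\SD(D_x,D_{x'})\le\e$ whenever $f(x)=f(x')$;
\item \emph{$\delta$-correct} if some $\Dec\colon\F^m\to T$ satisfies $\Pr_r[\Dec(\Phi(x,r))\neq f(x)]\le\delta$ for every $x\in S$.
\end{itemize}
The \emph{size} of $\Phi$ is $s=\min\{m,n\}$.
\end{definition*}

Thus a lower bound on the size bounds both the output length and the amount of randomness. The decoder need not be efficient. Privacy is often defined through a simulator, and a simulator with error $\e$ gives $2\e$-privacy in the above sense.

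Our main result concerns the simplest polynomial of degree $3$.

\begin{theorem}\label{thm:product}
Let $\Phi$ be an $\e$-private, $\delta$-correct quadratic encoding, of size $s$, of the function $x_1x_2x_3$ on $\F_q^3$.
\begin{enumerate}[label=(\roman*)]
\item If $\e,\delta\le1-\eta$ with $\eta>0$, then $s\ge\frac12\log_2(\eta q)-1$.
\item If $q\ge4$ and $\e<1$, then $\delta>0$.
\end{enumerate}
\end{theorem}

By (i), no quadratic encoding of arithmetic formulas has size independent of the field, whatever constant errors below $1$ are allowed. By (ii), the question of Ishai and Kushilevitz has a negative answer for perfectly correct encodings of functions on $\F_q^k$, for every $q\ge4$ and regardless of size.

We stress what is not proved here. Over a fixed field, with both errors nonzero and no restriction on the size, our results give no obstruction. In particular they do not settle the question over $\F_2$. They also do not exclude encodings of size polynomial in $\log q$.

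\subsection{Functions with few values}

The product takes $q$ values, so one might suspect that the bound above only reflects the amount of information to be decoded. In odd characteristic, however, a single bit is almost as expensive, and it does not matter which bit.

\begin{theorem}\label{thm:few}
Let $q$ be odd, and let $f$ be a function on $\F_q^k$ that takes at most $\sqrt q$ values, one of them on an $\alpha$-fraction of the inputs. If $f$ has a $(1-\eta)$-private, $\frac12(1-\eta)$-correct quadratic encoding of size $s$, where $0<\eta\le1$, then
\[s8^s\ge\tfrac1{21}\,\eta^2\alpha^2(1-\alpha)^2q .\]
In particular, $s\ge(\frac13-o(1))\log_2q$ when $\eta$ and $\alpha(1-\alpha)$ are bounded away from $0$.
\end{theorem}

For example, the quadratic character of $x\in\F_q$ has the perfectly private, $\frac1q$-correct encoding $xr^2$, of degree $3$ and with one output. By Theorem~\ref{thm:few}, in degree $2$ it needs $\Omega(\log q)$ outputs. The assumption that $q$ is odd cannot be dropped: in characteristic $2$, the polynomial $x+r^2+r$ encodes the trace of $x$ to $\F_2$ with no error.

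\subsection{Boolean inputs}

The two theorems above use inputs that range over the whole field. For Boolean inputs we consider encodings that, like those of degree $3$, consist of fixed integer polynomials. Here we obtain a complete classification, and it is the same as the one found in~\cite{IK00} for perfect privacy.

Given $f$ and a map $\Phi$ with integer coefficients, let $\e_p$ and $\delta_p$ be the least numbers for which the reduction of $\Phi$ modulo the prime $p$ is an $\e_p$-private, $\delta_p$-correct encoding of $f$.

\begin{theorem}\label{thm:boolean}
Let $S\sub\Z^k$ be finite and $f\colon S\to\{0,1\}$. The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item There is a quadratic $\Phi$ over $\Z$ such that, as $p\to\infty$, we have $\delta_p\to0$ and $\e_p\not\to1$.
\item There is a quadratic $\Phi$ over $\Z$ with $\e_p=0$ and $\delta_p\le1/p$ for all large $p$.
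\item Either $f$ agrees on $S$ with a rational polynomial of degree at most $2$, or one of $f^{-1}(0)$, $f^{-1}(1)$ is the intersection of $S$ with an affine subspace of $\Q^k$.
\end{enumerate}
\end{theorem}

For instance, neither the majority nor the parity of three bits satisfies (c).

\subsection{The proof}

A quadratic polynomial in one variable that takes the same value at $a\ne b$ is invariant under the reflection $t\mapsto a+b-t$. Hence one collision $\Phi(x,r)=\Phi(x',r')$ produces a whole line of collisions. This elementary fact is behind the short proof of Wang's theorem on the quadratic Jacobian conjecture~\cite{Wan80,BCW82}. With perfect correctness it already gives Theorem~\ref{thm:product}(ii). In general it is not enough, since the new collisions may all lie where the decoder errs.

We therefore restrict the input to a line, with parameter $t$, and proceed in two steps. First we replace the distribution $D_t$ by the variety $Y_t$ parametrized by $\Phi(t,\cdot)$. If the size is small, a slight overlap of two distributions forces their varieties to be equal. Equality is transitive, so reflections can now be composed, and a degree bound shows that all the $Y_t$ lie in one of them.

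Second, we show that in this situation the output says little about $t$. After we discard a hypersurface of values of $(t,r)$, the distributions have bounded density, so rare outputs no longer dominate. A line not contained in this hypersurface meets it in few points. Consequently the collision probability of $t$ and $t'$ is still close to a function of $t+t'$. In odd characteristic, a positive semidefinite kernel of this shape is close to constant when tested against bounded functions.

For Boolean inputs there are no lines to average over. Instead we compare the varieties $Y_x$ through their tangent hyperplanes, and use projective duality.

\subsection{Organization}

Section~\ref{sec:line} states and proves a general theorem on quadratic encodings of functions of one variable. The two steps above occupy Sections~\ref{subsec:reflections} and~\ref{subsec:collisions}. In Section~\ref{sec:apps} we deduce Theorems~\ref{thm:product} and~\ref{thm:few}, and then prove Theorem~\ref{thm:boolean}. Section~\ref{sec:open} lists two open problems.

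\subsection{Preliminaries}

Throughout, $\F=\F_q$, and $\Fb$ is its algebraic closure. Probabilities and expectations are uniform. The letter $\K$ denotes an algebraically closed field, which will be $\Fb$ or $\C$, and topological terms refer to the Zariski topology. For $\Phi$ defined over a subfield of $\K$, and $x\in\K^k$, we put
\[Y_x=\overline{\Phi(x,\K^n)}\sub\K^m .\]
This is an irreducible variety of dimension at most $s$.

We use the following standard consequences of B\'ezout's inequality (see~\cite{Hei83,CM06}).
\begin{itemize}
\item The degrees of the irreducible components of the common zero set of some non-constant polynomials sum to at most the product of the degrees of these polynomials.
\item Passing to the closure of a linear projection does not increase the degree of a variety.
\item An irreducible variety of degree $d$ is the common zero set of polynomials of degree at most $d$. If it lies in $\Fb^m$ and has dimension $\rho$, then it contains at most $dq^\rho$ points of $\F^m$.
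\end{itemize}
We also use the Schwartz--Zippel lemma, and Chevalley's theorem that images of morphisms are constructible. In particular, a dense image in an irreducible variety contains a dense open set.

\begin{lemma}\label{lemma:degree}
Let $Y$ be the closure of the image of a polynomial map of degree at most $2$ over $\K$. Then $\deg Y\le2^{\dim Y}$. If at most $j$ components of the map have degree $2$, then also $\deg Y\le2^j$.
\end{lemma}
\begin{proof}
A general affine subspace of codimension $\dim Y$ meets $Y$ in $\deg Y$ distinct points, all of them in the image. Its preimage therefore has at least $\deg Y$ irreducible components. This preimage is defined by $\dim Y$ equations of degree at most $2$, which gives the first bound. For the second, $Y$ is the closure of a projection of the graph of the map, and the graph has degree at most $2^j$.
\end{proof}

\section{Encodings on a Line}\label{sec:line}

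In this section the input is a single field element $t$. Restricting an encoding of $f$ to an affine line of inputs gives an encoding of the restriction of $f$, with the same size and errors and with no larger degree.

\begin{definition}[centers]
A \emph{center} of $g\colon\F\to T$ is an element $a+b$ with $a\neq b$ and $g(a)=g(b)$. We denote by $H(g)$ the additive subgroup of $\F$ generated by the differences of centers.
\end{definition}

Clearly $|H(g)|$ is at least the number of centers. A non-constant polynomial of degree at most $2$ has at most one center. Over a prime field, two centers already give $H(g)=\F$.

\begin{theorem}[line theorem]\label{thm:line}
Let $\Phi$ be an $\e$-private quadratic encoding of $g\colon\F\to T$ of size $s$. Suppose that $\e<1-2^{s+1}/q$ and $|H(g)|>2^{s+1}$.
\begin{enumerate}[label=(\roman*)]
\item If every level set of $g$ has at most $L$ elements, then every decoder satisfies
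\[\Pr_{t,r}[\Dec(\Phi(t,r))=g(t)]\le4^s(L+1)/q .\]
\item If $q$ is odd, then every $w\colon\F\to[-1,1]$ of mean zero satisfies
\[\Big\|\Exp_t w(t)D_t\Big\|_1\le6\sqrt{s8^s/q}.\]
\end{enumerate}
\end{theorem}

Here $\|\nu\|_1=\sum_y|\nu(y)|$. Part (ii) says that for uniform $t$, any fixed Boolean function of $t$ is nearly independent of the output.

The two halves of the proof are linked by the following notion.

\begin{definition}
The map $\Phi(t,r)$ is \emph{stationary} if there is $t_0\in\Fb$ such that $Y_t\sub Y_{t_0}$ for every $t\in\Fb$.
\end{definition}

\subsection{Reflections}\label{subsec:reflections}

Here we show that the assumptions of Theorem~\ref{thm:line} make $\Phi$ stationary. Privacy enters only through the first lemma.

\begin{lemma}\label{lemma:overlap}
If $a,b\in\F$ and $\SD(D_a,D_b)<1-2^{s+1}/q$, then $Y_a=Y_b$.
\end{lemma}
\begin{proof}
Suppose that, say, $Y_a\not\sub Y_b$. By Lemma~\ref{lemma:degree}, some polynomial $G$ of degree at most $2^s$ vanishes on $Y_b$ but not on $Y_a$. Then $G(\Phi(a,r))$ is a nonzero polynomial in $r$ of degree at most $2^{s+1}$. The event $G=0$ thus has probability at most $2^{s+1}/q$ under $D_a$, and probability $1$ under $D_b$. This contradicts the assumption.
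\end{proof}

\begin{lemma}[reflection]\label{lemma:reflection}
Let $r(t)$ be an affine function of $t$. If $\Phi(a,r(a))=\Phi(b,r(b))$ with $a\neq b$, then, identically in $t$,
\[\Phi(t,r(t))=\Phi(a+b-t,r(a+b-t)).\]
\end{lemma}
\begin{proof}
Each component of $\Phi(t,r(t))$ has degree at most $2$ and takes the same value at $a$ and $b$. It therefore has the form $c+c'(t-a)(t-b)$.
\end{proof}

To transfer this symmetry to the varieties $Y_t$, we need the lines through collisions to fill a dense set. The next lemma, which may be viewed as an algebraic counterpart of the analysis of mergers in~\cite{DW11}, shows that they do. We state it for any number of points, as needed in Section~\ref{subsec:tangent}.

\begin{lemma}[sweeping]\label{lemma:sweep}
Let $x_0,\ldots,x_j\in\K^k$ be affinely independent, with affine span $A$. Let $Z\sub(\K^n)^{j+1}$ be locally closed, and suppose that its projection $(r_0,\ldots,r_j)\mapsto r_0$ has dense image. Then the set
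\[\Big\{\sum_{i}\tau_i(x_i,r_i)\ \Big|\ (r_0,\ldots,r_j)\in Z,\ \sum_i\tau_i=1\Big\}\]
contains a dense open subset of $A\times\K^n$.
\end{lemma}
\begin{proof}
Choose an irreducible component $\Gamma$ of $Z$ whose projection is dense. The displayed formula defines a morphism $\Pi$ from the irreducible variety $\{\tau\mid\sum_i\tau_i=1\}\times\Gamma$, of dimension $j+\dim\Gamma$, to $A\times\K^n$.

By affine independence, every point of $\Pi^{-1}(x_0,r)$ has $\tau=(1,0,\ldots,0)$. So this fiber is a copy of the fiber of $\Gamma$ over $r$, which for general $r$ is nonempty of dimension $\dim\Gamma-n$. The fiber dimension theorem now shows that the image of $\Pi$ has dimension at least $j+n$. Hence the image is dense, and it contains a dense open set.
\end{proof}

\begin{lemma}\label{lemma:generic}
If $Y_a=Y_b$ with $a\neq b$, then $Y_t=Y_{a+b-t}$ for all but finitely many $t\in\Fb$.
\end{lemma}
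\begin{proof}
Put $Z=\{(r,r')\in\Fb^n\times\Fb^n\mid\Phi(a,r)=\Phi(b,r')\}$. The image of $\Phi(b,\cdot)$ contains a dense open subset of $Y_b=Y_a$, so the projection of $Z$ to $r$ is dense. By Lemma~\ref{lemma:sweep}, there is a dense open $U\sub\Fb\times\Fb^n$ each of whose points lies on a line through $(a,r)$ and $(b,r')$ for some $(r,r')\in Z$. By Lemma~\ref{lemma:reflection},
\[\Phi(t,u)\in Y_{a+b-t}\quad\text{for all }(t,u)\in U.\]
For all but finitely many $t$, the slice $\{u\mid(t,u)\in U\}$ is nonempty and hence dense, which gives $Y_t\sub Y_{a+b-t}$. Replacing $t$ by $a+b-t$ gives the reverse inclusion, again with finitely many exceptions.
\end{proof}

\begin{proposition}\label{prop:stationary}
Under the assumptions of Theorem~\ref{thm:line}, the map $\Phi$ is stationary.
\end{proposition}
\begin{proof}
Call $h\in\F$ a \emph{period} if $Y_{t+h}=Y_t$ for all but finitely many $t\in\Fb$. The periods form a group. If $\sigma,\sigma'$ are centers of $g$, then Lemmas~\ref{lemma:overlap} and~\ref{lemma:generic} give
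\[Y_t=Y_{\sigma'-t}=Y_{t+\sigma-\sigma'}\]
for all but finitely many $t$. So every element of $H(g)$ is a period. As $H(g)$ is finite and $\Fb$ is infinite, there is $t_0\in\Fb$ with $Y_{t_0+h}=Y_{t_0}$ for all $h\in H(g)$.

Let $G$ be a polynomial of degree at most $2^s$ that vanishes on $Y_{t_0}$. For each $r\in\Fb^n$, the polynomial $G(\Phi(t,r))$ has degree at most $2^{s+1}$ in $t$ and has at least $|H(g)|>2^{s+1}$ roots. It is therefore zero, so $G$ vanishes on every $Y_t$. By Lemma~\ref{lemma:degree} these polynomials $G$ cut out $Y_{t_0}$, and thus $Y_t\sub Y_{t_0}$.
\end{proof}

\subsection{Counting collisions}\label{subsec:collisions}

In this subsection $\Phi$ is stationary, and we put
\[Y=Y_{t_0},\qquad\rho=\dim Y\le s,\qquad d=\rho2^{\rho+1}.\]
All the distributions $D_t$ are supported on $Y\cap\F^m$, and by Lemma~\ref{lemma:degree},
\begin{equation}\label{eq:support}
|Y\cap\F^m|\le2^\rho q^\rho .
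\end{equation}

We first remove the large fibers. Bounds of this kind for polynomial maps are due to Dvir, Gabizon and Wigderson~\cite{DGW09}. Following Guo, Saxena and Sinhababu~\cite{GSS19}, we use annihilating polynomials instead of the Jacobian, so that the characteristic is arbitrary. It will be important that the removed set is a hypersurface of low degree.

\begin{lemma}\label{lemma:fibers}
There is a nonzero $\Delta\in\Fb[t,r]$ of degree at most $d$ such that, for all $t\in\F$ and $y\in\F^m$,
\[\big|\{r\in\F^n\mid\Phi(t,r)=y,\ \Delta(t,r)\neq0\}\big|\le2^\rho q^{n-\rho}.\]
\end{lemma}
\begin{proof}
After reordering, we may assume that $\Phi_1(t_0,r),\ldots,\Phi_\rho(t_0,r)$ are algebraically independent. Then so are $t,\Phi_1,\ldots,\Phi_\rho\in\Fb[t,r]$: a relation among them could be divided by a maximal power of $t-t_0$ and then specialized at $t_0$. Reordering the variables as well, we may assume that
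\[u=(t,\Phi_1,\ldots,\Phi_\rho,r_{\rho+1},\ldots,r_n)\]
is a transcendence basis of $\Fb(t,r)$.

For $1\le i\le\rho$, the closure of the image of $(u,r_i)$ is a hypersurface $P_i=0$, and $\deg P_i\le2^\rho$ by Lemma~\ref{lemma:degree}. Since the entries of $u$ are independent, $P_i$ involves its last variable. Let $c_i$ be the leading coefficient of $P_i$ in that variable, and put $\Delta=\prod_{i\le\rho}c_i(u)$. This is a nonzero polynomial in $(t,r)$ of degree at most $d$.

Now fix $t$, $y$ and $r_{\rho+1},\ldots,r_n$, and consider the system $\Phi_j=y_j$ ($j\le\rho$) in the unknowns $r_1,\ldots,r_\rho$. All of its solutions give the same value of $u$. If $\Delta\neq0$ at one of them, then each $P_i(u,\cdot)$ is a nonzero univariate polynomial, and its roots include the $i$-th coordinate of every solution. So the system has finitely many solutions over $\Fb$, and hence at most $2^\rho$. Summing over $r_{\rho+1},\ldots,r_n$ gives the bound.
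\end{proof}

Define the truncated distributions and their collision kernel by
\begin{align*}
M_t(y)&=\Pr_r[\Phi(t,r)=y,\ \Delta(t,r)\neq0],\\
K(t,t')&=q^\rho\sum_yM_t(y)M_{t'}(y).
\end{align*}
Lemma~\ref{lemma:fibers} and the Schwartz--Zippel lemma give
\begin{equation}\label{eq:truncation}
M_t(y)\le2^\rho q^{-\rho},\qquad0\le K(t,t')\le2^\rho,\qquad\Exp_t\|D_t-M_t\|_1\le d/q .
\end{equation}

\begin{lemma}\label{lemma:hankel}
If $q$ is odd and $q>4d$, then there is $h\colon\F\to\mathbb{R}$ with
\[\Exp_{t,t'}|K(t,t')-h(t+t')|\le(2d+1)2^{\rho+1}/q .\]
\end{lemma}
\begin{proof}
For $\sigma\in\F$, let $\mathcal L_\sigma$ be the set of affine maps $r(\cdot)\colon\F\to\F^n$ such that:
\begin{itemize}
\item $\Phi(t,r(t))=\Phi(\sigma-t,r(\sigma-t))$ identically in $t$, and
\item $\Delta(t,r(t))$ is not the zero polynomial.
\end{itemize}
Put $h(\sigma)=q^{\rho-2n}|\mathcal L_\sigma|$.

For $t\neq t'$, an affine map is specified freely by its values at $t$ and $t'$. So by Lemma~\ref{lemma:reflection},
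\[K(t,t')=q^{\rho-2n}\big|\{r(\cdot)\in\mathcal L_{t+t'}\mid\Delta(t,r(t))\,\Delta(t',r(t'))\neq0\}\big|\le h(t+t').\]
Fix $\sigma$. There are $q-1$ pairs $(t,t')$ with $t\neq t'$ and $t+t'=\sigma$, and each member of $\mathcal L_\sigma$ is counted for all but at most $2d$ of them. Therefore
\begin{equation}\label{eq:deficit}
\sum_{t\colon2t\neq\sigma}\big(h(\sigma)-K(t,\sigma-t)\big)\le2d\,h(\sigma).
\end{equation}
Together with~\eqref{eq:truncation}, this gives $(q-1-2d)h(\sigma)\le(q-1)2^\rho$. As $q-1\ge4d$, we get $h(\sigma)\le2^{\rho+1}$.

The terms of the sum in~\eqref{eq:deficit} are nonnegative, and the one omitted term has absolute value at most $2^{\rho+1}$. Hence $\sum_t|h(\sigma)-K(t,\sigma-t)|\le(2d+1)2^{\rho+1}$. It remains to sum over $\sigma$ and divide by $q^2$.
\end{proof}

The kernel $K$ is a Gram matrix, and so it is positive semidefinite. In contrast, a non-constant function of $t+t'$ has a negative eigenvalue when $q$ is odd. We need the following robust form of this fact.

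\begin{lemma}\label{lemma:psd}
Let $q$ be odd, let $K\colon\F^2\to\mathbb R$ be positive semidefinite, and suppose that $\Exp_{t,t'}|K(t,t')-h(t+t')|\le\gamma$ for some $h\colon\F\to\mathbb R$. Then every $w\colon\F\to[-1,1]$ of mean zero satisfies
\[\Exp_{t,t'}w(t)w(t')K(t,t')\le3\gamma .\]
\end{lemma}
\begin{proof}
For an additive character $\psi$ of $\F$, put $h_\psi=\Exp_\sigma h(\sigma)\psi(\sigma)$. The average $\Exp_{t,t'}\psi(t)\psi'(t')h(t+t')$ equals $h_\psi$ if $\psi=\psi'$, and vanishes otherwise. So for any function $v=\sum_\psi v_\psi\psi$,
\begin{equation}\label{eq:fourier}
\Exp_{t,t'}v(t)v(t')h(t+t')=\sum_\psi v_\psi^2h_\psi .
\end{equation}

Let $\psi$ be nontrivial. Since $q$ is odd, $\psi\neq\overline\psi$. Choose $\zeta$ of absolute value $1$ with $\zeta^2h_\psi=-|h_\psi|$, and take $v=\Real(\zeta\psi)$. Then $|v|\le1$, and the right side of~\eqref{eq:fourier} is $-|h_\psi|/2$. Thus
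\[0\le\Exp_{t,t'}v(t)v(t')K(t,t')\le\gamma-|h_\psi|/2,\]
so $|h_\psi|\le2\gamma$.

Finally, take $v=w$. Its trivial Fourier coefficient is zero, and $\sum_\psi|w_\psi|^2\le1$, so~\eqref{eq:fourier} is at most $2\gamma$ in absolute value. Replacing $h(t+t')$ by $K(t,t')$ costs at most another $\gamma$.
\end{proof}

\subsection{Proof of the line theorem}

\begin{proof}[Proof of Theorem~\ref{thm:line}]
By Proposition~\ref{prop:stationary} the map $\Phi$ is stationary, so Section~\ref{subsec:collisions} applies.

For (i), each output $y$ is decoded correctly for at most $L$ values of $t$. By~\eqref{eq:support} and~\eqref{eq:truncation}, the success probability is at most
\[\frac dq+\frac1q\sum_{y\in Y\cap\F^m}\ \sum_{t\colon g(t)=\Dec(y)}M_t(y)\le\frac{d+4^\rho L}{q}.\]
This suffices, since $d\le s2^{s+1}\le4^s$.

For (ii), put $\theta=\sqrt{s8^s/q}$. The norm in question is at most $1$, so we may assume $\theta<1/6$. Then $q>4d$, and Lemmas~\ref{lemma:hankel} and~\ref{lemma:psd} apply with $\gamma=(2d+1)2^{\rho+1}/q$. By the Cauchy--Schwarz inequality and~\eqref{eq:support},
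\begin{align*}
\Big\|\Exp_tw(t)M_t\Big\|_1^2
&\le2^\rho q^\rho\sum_y\Big(\Exp_tw(t)M_t(y)\Big)^2\\
&=2^\rho\Exp_{t,t'}w(t)w(t')K(t,t')\le3\cdot2^\rho\gamma\le30\theta^2,
\end{align*}
where the last step uses $2d+1\le5s2^s$. By~\eqref{eq:truncation}, replacing $M_t$ by $D_t$ changes the norm by at most $d/q\le\theta^2/2\le\theta/12$. As $\sqrt{30}+1/12<6$, we are done.
\end{proof}

\section{Applications}\label{sec:apps}

\subsection{Inputs from the whole field}

To apply the line theorem we only have to find a line with many centers.

\begin{proof}[Proof of Theorem~\ref{thm:product}]
For (i), we show that $\eta q\le4^{s+1}$. Restrict the input to the line $(t,t,t-1)$, so that $g(t)=t^3-t^2$. For $\lambda\in\F$ with $\lambda\neq\pm1$ and $1+\lambda+\lambda^2\neq0$, put
\[a=\frac{1+\lambda}{1+\lambda+\lambda^2},\qquad b=\lambda a .\]
Then $a\neq b$, and $g(a)-g(b)=a^2\big(a(1-\lambda^3)-(1-\lambda^2)\big)=0$. So
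\[a+b=1+\frac{\lambda}{1+\lambda+\lambda^2}\]
is a center. Each value arises from at most two choices of $\lambda$, and hence $|H(g)|\ge(q-4)/2$.

If $\eta q\le2^{s+1}$ or $(q-4)/2\le2^{s+1}$, then $\eta q\le4^{s+1}$ is immediate. Otherwise the assumptions of Theorem~\ref{thm:line} hold, and part (i) of that theorem, with $L=3$, gives $\eta\le1-\delta\le4^{s+1}/q$.

For (ii), suppose that $\delta=0$. As $q\ge4$, there is $c\in\F$ with $c(1-c)(1-2c)\neq0$. Restrict the input to the line $(t,t-1,t-c)$, so that $g(t)=t(t-1)(t-c)$. Since $g(0)=g(1)$ and $\e<1$, there are $r_0,r_1\in\F^n$ with $\Phi(0,r_0)=\Phi(1,r_1)$. By Lemma~\ref{lemma:reflection}, the inputs $c$ and $1-c$ also have an output in common. The decoder never errs, so $g(1-c)=g(c)=0$. But $g(1-c)=-c(1-c)(1-2c)\ne0$.
\end{proof}

\begin{remark}
The last argument shows that if $\e<1$ and $\delta=0$, then the restriction $g$ of the encoded function to any line satisfies $g(t)=g(\sigma-t)$ for each of its centers $\sigma$. Over a prime field, two centers then force $g$ to be constant. So over a prime field, the level sets of $g$ must be those of a polynomial of degree at most $2$. For functions of one variable this condition is clearly also sufficient.
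\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:few}]
Let $c$ be the value taken on an $\alpha$-fraction of the inputs, and assume $0<\alpha<1$. For $x,v\in\F^k$, let $\beta$ be the fraction of $t\in\F$ with $f(x+tv)=c$. For uniform $x,v$ the points $x+tv$ are pairwise independent, so the mean of $\beta(1-\beta)$ is $(1-1/q)\alpha(1-\alpha)$. Fix $x,v$ with
\[\beta(1-\beta)\ge\tfrac23\alpha(1-\alpha),\]
and put $g(t)=f(x+tv)$. Some level set of $g$ has at least $\sqrt q$ elements, so $g$ has at least $\sqrt q-1$ centers.

If $\eta q\le2^{s+1}$ or $\sqrt q-1\le2^{s+1}$, then $\eta q\le21s8^s$ and we are done. Otherwise, apply Theorem~\ref{thm:line}(ii) to $w(t)=\mathbf 1[g(t)=c]-\beta$. The signed measure $\nu=\Exp_tw(t)D_t$ has total mass zero, so $\nu(E)\le3\sqrt{s8^s/q}$ for every set $E$ of outputs. On the other hand, for $E=\Dec^{-1}(c)$ and $\delta=\frac12(1-\eta)$, correctness gives
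\[\nu(E)\ge\beta(1-\beta)(1-\delta)-(1-\beta)\beta\delta=\eta\beta(1-\beta).\]
Hence $\sqrt{s8^s/q}\ge\frac29\eta\alpha(1-\alpha)$, and the result follows since $\frac4{81}\ge\frac1{21}$.
\end{proof}

\subsection{Tangent hyperplanes}\label{subsec:tangent}

From now on $\K=\C$, and $\Phi\colon\C^k\times\C^n\to\C^m$ is quadratic. Let $J(x,r)$ be the $m\times n$ Jacobian matrix of $\Phi$ with respect to $r$. Its entries are affine functions of $(x,r)$. In characteristic zero, the maximal rank of $J(x,\cdot)$ is $\dim Y_x$. Let $R_x\sub\C^n$ be the dense open set on which this rank is attained, and put
\[N_x=\{(r,\lambda)\in R_x\times\C^m\mid\lambda^{T}J(x,r)=0\}.\]
This is a vector bundle over $R_x$, so it is irreducible. We define
\begin{align*}
T_x&=\{(\lambda,\lambda\cdot\Phi(x,r))\mid(r,\lambda)\in N_x\},\qquad Y_x^*=\overline{T_x},\\
\Lambda_x&=\overline{\{\lambda\mid(r,\lambda)\in N_x\}}.
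\end{align*}

For general $r$, the point $\Phi(x,r)$ is smooth on $Y_x$, and the tangent space there is the column space of $J(x,r)$. Thus $Y_x^*$ is the closure of the set of pairs $(\lambda,c)$ such that the equation $\lambda\cdot y=c$ holds on an affine tangent space of $Y_x$ at a smooth point. In other words, it is the cone over the dual variety of the projective closure of $Y_x$ (and it is $\{0\}$ if $Y_x=\C^m$). In particular, $Y_x^*$ and $\Lambda_x$ depend only on $Y_x$. Conversely, the biduality theorem~\cite[Chapter~1]{GKZ94}, which says that an irreducible complex projective variety is the dual of its dual, gives
\begin{equation}\label{eq:biduality}
Y_x^*=Y_{x'}^*\quad\Rightarrow\quad Y_x=Y_{x'}.
\end{equation}

We write $\aff(C)$ for the affine span of $C\sub\C^k$.

\begin{lemma}\label{lemma:span}
Let $C\sub\C^k$ be nonempty, and suppose that $Y_x=Y$, and hence $\Lambda_x=\Lambda$, are the same for all $x\in C$. Then every $x'\in\aff(C)$ satisfies $\dim Y_{x'}\le\dim Y$. If equality holds, then $\Lambda_{x'}\sub\Lambda$.
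\end{lemma}
\begin{proof}
Put $\rho=\dim Y$ and $A=\aff(C)$, and let $x_0,\ldots,x_j\in C$ be an affine basis of $A$. Choose a dense open set $U$ of smooth points of $Y$ that is contained in $\Phi(x_i,R_{x_i})$ for every $i$. Let $Z$ be the set of tuples $(r_0,\ldots,r_j)\in\prod_iR_{x_i}$ for which all $\Phi(x_i,r_i)$ equal the same point of $U$. The projection of $Z$ to $r_0$ is dense.

For a tuple in $Z$, the matrices $J(x_i,r_i)$ all have the same column space, namely the tangent space of $Y$ at the common point. Since $J$ is affine,
\[J\Big(\sum_i\tau_i(x_i,r_i)\Big)=\sum_i\tau_iJ(x_i,r_i)\qquad\text{whenever }\sum_i\tau_i=1 .\]
So by Lemma~\ref{lemma:sweep}, for every $(x,r)$ in a dense open subset $W$ of $A\times\C^n$, the column space of $J(x,r)$ is contained in that of $J(x_0,r_0)$ for some $r_0\in R_{x_0}$. It follows that $\rank J\le\rho$ on $W$, and hence on all of $A\times\C^n$. This proves the first claim.

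Let $\Omega\sub A\times\C^n$ be the nonempty open set on which $\rank J=\rho$. On $W\cap\Omega$ the above inclusion of column spaces is an equality, so the left kernel of $J$ is contained in $\Lambda_{x_0}=\Lambda$. The left kernels form a vector bundle over $\Omega$, the set $W\cap\Omega$ is dense in $\Omega$, and $\Lambda$ is closed. Therefore the left kernel is contained in $\Lambda$ at every point of $\Omega$. If $\dim Y_{x'}=\rho$, then $\{x'\}\times R_{x'}\sub\Omega$, and so $\Lambda_{x'}\sub\Lambda$.
\end{proof}

\begin{proposition}\label{prop:classification}
Let $C_0,C_1\sub\C^k$ be finite sets, each of which meets the affine span of the other. Suppose that $Y_x=V_i$ for all $x\in C_i$ ($i=0,1$), with $V_0\neq V_1$. Then some polynomial of degree at most $2$ equals $0$ on $C_0$ and $1$ on $C_1$.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lemma:span} to both $C_0$ and $C_1$. Its first claim gives $\dim V_0=\dim V_1$. Its second claim then shows that $\Lambda_x$ is the same irreducible variety $\Lambda$ for all $x\in C_0\cup C_1$.

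For $\lambda\in\C^m$, write
\[\lambda\cdot\Phi(x,r)=\tfrac12r^TBr+r^T\ell(x)+c(x),\]
where $B$ is a constant symmetric matrix, $\ell$ is affine, and $\deg c\le2$. Choose a matrix $B^-$ with $BB^-B=B$, and put
\[Q_\lambda(x)=c(x)-\tfrac12\ell(x)^TB^-\ell(x),\]
a polynomial of degree at most $2$ in $x$. If $\lambda^TJ(x,r)=0$, then $Br=-\ell(x)$, and therefore
\[\lambda\cdot\Phi(x,r)=c(x)-\tfrac12r^TBr=Q_\lambda(x).\]
So every point of $T_x$ has the form $(\lambda,Q_\lambda(x))$.

For $i=0,1$, let $V_i^*$ be the common value of $Y_x^*$ for $x\in C_i$, and put $T^{(i)}=\bigcap_{x\in C_i}T_x$. Each of these finitely many sets $T_x$ is constructible and dense in the irreducible variety $V_i^*$. Hence $T^{(i)}$ contains a dense open subset of $V_i^*$, and its projection to $\lambda$ contains a dense open subset of $\Lambda$. Let $\Lambda'$ be a dense open subset of $\Lambda$ contained in both projections.

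For $\lambda\in\Lambda'$, the polynomial $Q_\lambda$ takes a single value $c_i(\lambda)$ on $C_i$. Moreover, the set $\{(\lambda,c_i(\lambda))\mid\lambda\in\Lambda'\}$ is the part of $T^{(i)}$ lying over $\Lambda'$, so it is dense in $V_i^*$. By~\eqref{eq:biduality} we have $V_0^*\neq V_1^*$, and thus $c_0(\lambda)\neq c_1(\lambda)$ for some $\lambda\in\Lambda'$. The required polynomial is $(Q_\lambda-c_0(\lambda))/(c_1(\lambda)-c_0(\lambda))$.
\end{proof}

\subsection{Boolean inputs}

It remains to relate the complex varieties $Y_x$ to the distributions $D_x$ modulo $p$.

\begin{lemma}\label{lemma:mod-p}
Let $\Phi$ have integer coefficients, and let $x,x'\in\Z^k$.
\begin{enumerate}[label=(\roman*)]
\item If $Y_x\neq Y_{x'}$, then $\SD(D_x,D_{x'})\to1$ as $p\to\infty$.
\item If $Y_x=Y_{x'}$, then $\SD(D_x,D_{x'})\le1-2^{-m-1}$ for infinitely many $p$.
\end{enumerate}
\end{lemma}
\begin{proof}
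For (i), assume $Y_x\not\sub Y_{x'}$. These varieties are defined over $\Q$, so some $G\in\Z[y]$ vanishes on $Y_{x'}$ but not on $Y_x$. For large $p$ the polynomial $G(\Phi(x,r))$ remains nonzero modulo $p$. The event $G=0$ then has probability $O(1/p)$ under $D_x$, and probability $1$ under $D_{x'}$.

For (ii), put $\rho=\dim Y_x$. Choose a dense open $U\sub Y_x$, defined over $\Q$, over which all fibers of $\Phi(x,\cdot)$ and $\Phi(x',\cdot)$ are nonempty of dimension $n-\rho$. The same holds modulo all large primes $p$. For such $p$, B\'ezout's inequality gives
\[D_x(y),\,D_{x'}(y)\le2^mp^{-\rho}\qquad\text{for }y\in U(\F_p).\]
The variety $\{(r,r')\mid\Phi(x,r)=\Phi(x',r')\in U\}$ has dimension $2n-\rho$. Take a geometrically irreducible component of this dimension. It is defined over some number field, and infinitely many primes split completely in that field. For all large such $p$, the Lang--Weil estimate~\cite{LW54} provides at least $\frac12p^{2n-\rho}$ points over $\F_p$. Therefore
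\[\sum_y\min\{D_x(y),D_{x'}(y)\}\ge2^{-m}p^\rho\sum_{y\in U(\F_p)}D_x(y)D_{x'}(y)\ge2^{-m-1}.\]
The left side equals $1-\SD(D_x,D_{x'})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boolean}]
Clearly (b) implies (a).

To see that (c) implies (b), we use the encodings of~\cite{IK00}. If $f$ agrees with a polynomial of degree at most $2$, output a nonzero integer multiple of that polynomial with integer coefficients. If a level set of $f$ is defined within $S$ by integer affine equations $\ell_1=\cdots=\ell_n=0$, output $\sum_ir_i\ell_i(x)$. For large $p$, this is $0$ on that level set and is uniformly distributed on the other.

Now assume (a). We may assume that both $C_0=f^{-1}(0)$ and $C_1=f^{-1}(1)$ are nonempty. If $f(x)=f(x')$, then $\SD(D_x,D_{x'})\le\e_p\not\to1$, so $Y_x=Y_{x'}$ by Lemma~\ref{lemma:mod-p}(i). If $f(x)\neq f(x')$, then $\SD(D_x,D_{x'})\ge1-2\delta_p\to1$, so $Y_x\neq Y_{x'}$ by Lemma~\ref{lemma:mod-p}(ii).

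Suppose that $\aff(C_i)$ is disjoint from $C_{1-i}$ for some $i$. Then $C_i=S\cap\aff(C_i)$, and $\aff(C_i)$ is defined over $\Q$, so (c) holds. Otherwise, Proposition~\ref{prop:classification} shows that $f$ agrees on $S$ with a complex polynomial of degree at most $2$. This agreement is a rational system of linear equations in the coefficients, so there is such a polynomial over $\Q$ as well.
\end{proof}

\section{Open Problems}\label{sec:open}

\begin{problem}
Does $x_1x_2x_3$ have a quadratic encoding over $\F_q$, with small constant errors, whose output length is polynomial in $\log q$? A superlogarithmic lower bound would need a different method. Indeed, for odd $q$ the map $(t+r_1^2,\ldots,t+r_m^2)$ is stationary, and yet its output determines $t$ with high probability once $m$ is a large enough multiple of $\log q$.
\end{problem}

\begin{problem}
Is there a quantitative form of Theorem~\ref{thm:boolean} for a single field? For example, must every quadratic encoding of the majority of three bits over $\F_p$, with both errors below a small absolute constant, have size tending to infinity with $p$? Here the coefficients may depend on $p$, so the choice of primes in Lemma~\ref{lemma:mod-p} is no longer available.
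\end{problem}

\end{document}
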